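\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
  {\end{proof}}

\newcommand{\ESCAD}{\textsc{ESCAD}\xspace}
\newcommand{\PSI}{\textsc{PSI}\xspace}
\newcommand{\ETH}{\textsf{ETH}\xspace}
\newcommand{\woh}{\textsf{W}$[1]$-hard\xspace}

\title{On the Hardness of Eulerian Strong Component Arc Deletion:\\ A Proof without Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Eulerian Strong Component Arc Deletion problem asks whether $k$ arc deletions suffice to make all strongly connected components of a directed multigraph Eulerian. Bla\v{z}ej, Jana, Ramanujan and Strulo proved that it is \woh parameterized by $k$, and that an $f(k)\cdot n^{o(k/\log k)}$-time algorithm would refute the Exponential Time Hypothesis.

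We give a simpler proof of both statements. The earlier reduction controls the deletions with two kinds of gadgets. We use neither, because a single inequality forces every solution to have the intended form. The new reduction also shows that the problem is hard even when all directed cycles pass through one vertex and have length at most five.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Eulerian Strong Component Arc Deletion (\ESCAD) consists of a digraph $D$ and an integer $k$. We must decide whether some set of at most $k$ arcs can be removed from $D$ so that only Eulerian strongly connected components remain. The problem comes from the work of Cechl\'arov\'a and Schlotter~\cite{CS10} on housing markets, who asked whether it is fixed-parameter tractable in $k$.

Crowston et al.~\cite{CGJY12} showed that it is on tournaments. The general case was settled by Bla\v{z}ej, Jana, Ramanujan and Strulo~\cite{BJRS24}, whose main theorem gives \textsf{W}$[1]$-hardness together with a lower bound based on the Exponential Time Hypothesis (\ETH).

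\smallskip
\noindent
\textbf{Our contributions.}
We give a short proof of that theorem. The first two sentences below are \cite[Theorem~1.1]{BJRS24}, and the third is a by-product of our construction.

\begin{restatable}{theorem}{MAIN}\label{thm:main}
Parameterized by the solution size $k$, \ESCAD is \woh. If, for some function $f$, it can be solved in time $f(k)\cdot n^{o(k/\log k)}$ on inputs of length $n$, then \ETH fails. Both statements remain true for digraphs in which all directed cycles share a vertex and have length at most five.
\end{restatable}

The outline of our reduction is taken from~\cite{BJRS24}. As there, we start from \textsc{Partitioned Subgraph Isomorphism} and allow four deletions per edge of the pattern. The imbalance of one vertex per color selects a vertex of that color, and the imbalance of a root selects the edges.

The simplification lies in how unintended solutions are excluded. In~\cite{BJRS24}, an \emph{imbalance gadget} protects arcs from deletion and a \emph{path gadget} makes a bundle of arcs all-or-nothing. Each is a chain of $k$ new vertices and has its own lemma about inclusion-wise minimal solutions. The proof then normalizes a minimal solution and ends with a case analysis and a count of the remaining budget at the edge vertices.

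We observe that such a count, carried out over the whole digraph at once, does the work of both gadgets. Every solution must delete or deactivate at least $k$ arcs from a certain set. This costs at least one deletion per arc where a vertex is cut off entirely, and two deletions per arc elsewhere, so a solution of size $k$ can only cut off vertices. Imbalance gadgets can therefore be replaced by ordinary parallel arcs, and path gadgets by single vertices. One of the two vertices per color in~\cite{BJRS24} also disappears. No minimality or exchange argument is needed, and one formula for the imbalances serves both directions of the proof.

The imbalance gadgets contain many vertex-disjoint cycles, so the last sentence of Theorem~\ref{thm:main} is not given by the earlier reduction. That sentence also separates \ESCAD from Directed Feedback Arc Set, which is a minimum cut problem when all cycles share a vertex.

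\medskip
\noindent
\textbf{Related Work.}
Cygan et al.~\cite{CMPPS14} studied deletion problems in which the entire digraph must become Eulerian. G\"oke, Marx and Mnich~\cite{GMM22} proved that the vertex-deletion version of \ESCAD is \woh. Like us, they make the instance so well connected that only balance remains to be checked. Selecting vertices and edges separately and then checking incidence is a standard technique; see Fellows et al.~\cite{FHRV09}. The paper~\cite{BJRS24} also treats structural parameters, which we do not revisit.

Recent manuscripts announce that \ETH is false~\cite{Cla26,Ope26}. We make no use of them. We construct an unconditional polynomial-time reduction that turns a pattern with $m$ edges into the budget $k=4m$, exactly as in~\cite{BJRS24}. Lower bounds for the source problem in terms of $m$ thus carry over to \ESCAD, whichever hypothesis they rest on.

\section{Preliminaries}\label{sec:prelims}

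Digraphs may have parallel arcs, which are listed individually in the input, but they have no loops. Undirected graphs are simple. We write $D-X$ for the result of deleting a set $X$ of arcs or vertices from $D$. The \emph{imbalance} of a vertex is its out-degree minus its in-degree. A vertex is \emph{balanced} if its imbalance is zero, and a digraph is balanced if all its vertices are. By Euler's theorem, a strongly connected digraph is Eulerian exactly when it is balanced. A \emph{solution} of $(D,k)$ is a set $S$ of at most $k$ arcs such that all strongly connected components of $D-S$ are Eulerian.

In \textsc{Partitioned Subgraph Isomorphism} (\PSI) we are given a pattern graph $H$ on $[\ell]=\{1,\dots,\ell\}$ and a graph $G$ whose vertex set is partitioned into \emph{classes} $V_1,\dots,V_\ell$. The task is to decide whether there are $v_1\in V_1,\dots,v_\ell\in V_\ell$ with $v_iv_j\in E(G)$ for all $ij\in E(H)$. We set $m=|E(H)|$ and $d_i=\deg_H(i)$, so that $\sum_i d_i=2m$. We rely on the same two facts about \PSI as~\cite{BJRS24}.

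\begin{proposition}\label{prop:psi}
\PSI is \woh parameterized by $m$, already for complete $H$, where it is \textsc{Multicolored Clique} \textup{\cite[Chapter~13]{book}}. If \PSI can be solved in time $f(H)\cdot|V(G)|^{o(m/\log m)}$ for some function $f$, then \ETH fails \textup{\cite[Corollary~6.3]{Marx10}}.
\end{proposition}

\section{W[1]-hardness of ESCAD Parameterized by Solution Size}\label{sec:hardness}

Fix an instance of \PSI and let $k=4m$. We may assume that $m\ge1$ and that the following hold.
\begin{enumerate}
\item[(A1)] $H$ has no isolated vertex, and each edge of $G$ joins $V_i$ and $V_j$ for some $ij\in E(H)$.
\item[(A2)] Each class has at least $2k$ vertices, and each vertex of $G$ has degree at least $2k$.
\end{enumerate}
To arrange this, discard the isolated vertices of $H$ with their classes, then the edges of $G$ that violate (A1), and then the isolated vertices of $G$. If a class is empty at any point, the answer is no. Finally, replace every vertex of $G$ by $2k$ copies in the same class, making two copies adjacent exactly when their originals are. Since only one vertex is to be chosen from each class, the answer does not change.

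\MAIN*

\begin{proof}
We build an instance $(D,k)$ of \ESCAD as follows (see Figure~\ref{fig:reduction}).
\begin{itemize}
\item The \emph{core} vertices are a root $r$, a vertex $s_i$ for each $i\in[\ell]$, and a vertex $x_v$ for each $v\in V(G)$. The other vertices, called \emph{switches}, are $y_v$ for each $v\in V(G)$ and $z_e$ for each $e\in E(G)$.
\item For each $i\in[\ell]$ and $v\in V_i$, we add $d_i$ arcs $(s_i,y_v)$ and $d_i$ arcs $(y_v,x_v)$.
\item For each edge $e=uv$ of $G$, we add the arcs $(x_u,z_e)$ and $(x_v,z_e)$, and two arcs $(z_e,r)$.
\item For each $i\in[\ell]$, we add $d_i(|V_i|-1)$ arcs $(r,s_i)$. For each $v\in V_i$, we add $\deg_G(v)-d_i$ arcs $(r,x_v)$. By (A2) and $1\le d_i\le m$, all these multiplicities exceed $k$.
\end{itemize}
Observe that every switch is balanced and has all its neighbors in the core.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
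  core/.style={circle,draw,minimum size=8mm,inner sep=0pt},
  sw/.style={rectangle,draw,fill=black!10,minimum size=7mm,inner sep=0pt}]
\node[core] (r) at (0,0) {$r$};
\node[core] (s) at (3.6,0) {$s_i$};
\node[sw]   (y) at (5.7,0) {$y_v$};
\node[core] (x) at (7.8,0) {$x_v$};
\node[sw]   (z) at (9.9,0) {$z_{uv}$};
\node[core] (u) at (12,0) {$x_u$};
\draw[->] (r) -- node[above,pos=0.6] {\small $d_i(|V_i|-1)$} (s);
\draw[->] (s) -- node[above] {\small $d_i$} (y);
\draw[->] (y) -- node[above] {\small $d_i$} (x);
\draw[->] (x) -- node[above] {\small $1$} (z);
\draw[->] (u) -- node[above] {\small $1$} (z);
\draw[->] (r) to[bend left=38] node[above] {\small $\deg_G(v)-d_i$} (x);
\draw[->] (z) to[bend left=22] node[below] {\small $2$} (r);
\end{tikzpicture}
\caption{The arcs of $D$, with multiplicities, for a vertex $v\in V_i$ and an edge $uv$. Switches are shaded. The arcs entering $x_u$ are not drawn.}
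\label{fig:reduction}
\end{figure}

We first record the effect of deleting a set $Z$ of switches. Put $U=\{v\mid y_v\in Z\}$ and $F=\{e\mid z_e\in Z\}$, and let $\deg_F(v)$ be the number of edges of $F$ at $v$. The remaining switches are still balanced in $D-Z$, and the imbalances of the core vertices in $D-Z$ are
\begin{equation}\label{eq:imbalance}
s_i\colon\ d_i\bigl(1-|U\cap V_i|\bigr),\qquad
x_v\ (v\in V_i)\colon\ d_i\,|U\cap\{v\}|-\deg_F(v),\qquad
r\colon\ 2|F|-2m.
\end{equation}
Indeed, in $D$ itself $s_i$ has imbalance $d_i$ and $x_v$ is balanced, so $r$ has imbalance $-2m$ because imbalances sum to zero. Deleting $y_v$, for $v\in V_i$, removes $d_i$ out-arcs of $s_i$ and $d_i$ in-arcs of $x_v$. Deleting $z_{uv}$ removes one out-arc of each of $x_u$ and $x_v$, and two in-arcs of $r$.

For an arc set $S$, let $Z(S)$ be the set of switches that have all their in-arcs or all their out-arcs in $S$.

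\begin{claim}\label{claim:components}
A set $S$ of at most $k$ arcs is a solution if and only if $D-S-Z(S)$ is balanced.
\end{claim}

\begin{claimproof}
The root has more than $k$ arcs to every other core vertex, so it reaches all of them in $D-S$. By (A2), each $x_v$ has more than $k$ arc-disjoint paths $x_v\,z_e\,r$, so it still reaches $r$. Likewise, each $s_i$ has more than $k$ arc-disjoint paths $s_i\,y_v\,x_v$, so it reaches some $x_v$ and hence $r$. The core thus lies in one strongly connected component of $D-S$. A switch outside $Z(S)$ keeps an arc from the core and an arc to the core, so it lies in this component too. A switch in $Z(S)$ is a source or a sink of $D-S$. Hence the components are $D-S-Z(S)$ and single vertices.
\end{claimproof}

The next claim replaces both gadgets of~\cite{BJRS24}.

\begin{claim}\label{claim:count}
If $S$ is a solution, then every arc of $S$ is incident with $Z(S)$.
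\end{claim}

\begin{claimproof}
Let $Z=Z(S)$ and $D'=D-S-Z$, which is balanced by Claim~\ref{claim:components}. Call an arc of $D$ \emph{lost} if it is not in $D'$, and \emph{outer} if it leaves some $s_i$ or enters $r$. The outer arcs are the in-arcs of the switches $y_v$ and the out-arcs of the switches $z_e$. In particular, exactly half of the arcs at each switch are outer.

To become balanced, $s_i$ must lose at least $d_i$ out-arcs, and $r$ must lose at least $2m$ in-arcs. So at least $\sum_i d_i+2m=k$ outer arcs are lost. Say that $a$ lost outer arcs are at switches in $Z$ and $b$ are at the other switches; then $a+b\ge k$.

At a switch in $Z$, the set $S$ contains at least half of the arcs. Hence $S$ has at least $a$ arcs incident with $Z$. At a switch outside $Z$, an arc is lost only if it belongs to $S$. Such a switch is balanced in both $D$ and $D'$, so it loses equally many in-arcs and out-arcs. Hence $S$ has $2b$ arcs at switches outside $Z$. No arc joins two switches, so nothing is counted twice, and
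\[
k\ \ge\ |S|\ \ge\ a+2b\ \ge\ k+b.
\]
Therefore $b=0$ and $|S|=a$. As at least $a$ arcs of $S$ are incident with $Z$, all of them are.
\end{claimproof}

We can now show that the two instances are equivalent. For the forward direction, suppose that $v_1,\dots,v_\ell$ solve the \PSI instance. Let $Z$ be the set of switches given by $U=\{v_1,\dots,v_\ell\}$ and $F=\{v_iv_j\mid ij\in E(H)\}$. All the imbalances in~\eqref{eq:imbalance} vanish. Let $S$ consist of the arcs entering $Z$. Then $|S|=\sum_i d_i+2m=k$ and $Z(S)=Z$, and the digraph $D-S-Z(S)=D-Z$ is balanced. By Claim~\ref{claim:components}, $S$ is a solution.

For the converse, let $S$ be a solution and let $Z=Z(S)$, with $U$ and $F$ as in~\eqref{eq:imbalance}. By Claims~\ref{claim:components} and~\ref{claim:count}, the digraph $D-Z=D-S-Z$ is balanced. Now~\eqref{eq:imbalance} says that $U$ has exactly one vertex $v_i$ in each class $V_i$, that no edge of $F$ has an endpoint outside $U$, and that $|F|=m$. By (A1), each edge of $F$ is $v_iv_j$ for some $ij\in E(H)$. Since $H$ has only $m$ edges, all of these pairs occur, and $v_1,\dots,v_\ell$ solve the \PSI instance.

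The reduction, including the preparation of (A1) and (A2), runs in polynomial time and has $k=4m$. An $f(k)\cdot n^{o(k/\log k)}$-time algorithm for \ESCAD would therefore solve \PSI in time $g(H)\cdot|V(G)|^{o(m/\log m)}$ for some function $g$. Both hardness statements now follow from Proposition~\ref{prop:psi}. Finally, each arc of $D-r$ advances one step in the order $s,y,x,z$. So every directed cycle of $D$ contains $r$ and has length at most five.
\end{proof}

\section{Conclusions}

We have reproved the main theorem of Bla\v{z}ej et al.~\cite{BJRS24} with a reduction in which the budget alone fixes the shape of a solution, and we have extended it to digraphs with a feedback vertex set of size one. Our argument leaves two questions open.
\begin{enumerate}
\item Is there a reduction from \textsc{Clique} to \ESCAD in which $k$ is linear in the size of the clique? Ours pays for every edge of the pattern.
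\item Is \ESCAD fixed-parameter tractable in the size of a minimum feedback arc set, as asked in~\cite{BJRS24}? Our digraphs contain many arc-disjoint cycles through $r$, so they do not decide this.
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{BJRS24}
V.~Bla\v{z}ej, S.~Jana, M.~S. Ramanujan, and P.~Strulo.
On the parameterized complexity of Eulerian strong component arc deletion.
arXiv:2408.13819. Extended abstract in \emph{IPEC 2024}, LIPIcs 321, 4:1--4:20.

\bibitem{CS10}
K.~Cechl\'arov\'a and I.~Schlotter.
Computing the deficiency of housing markets with duplicate houses.
In \emph{IPEC 2010}, LNCS 6478, 72--83.

\bibitem{Cla26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, October 2026.

\bibitem{CGJY12}
R.~Crowston, G.~Gutin, M.~Jones, and A.~Yeo.
Parameterized Eulerian strong component arc deletion problem on tournaments.
\emph{Information Processing Letters}, 112(6):249--251, 2012.

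\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{CMPPS14}
M.~Cygan, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and I.~Schlotter.
Parameterized complexity of Eulerian deletion problems.
\emph{Algorithmica}, 68(1):41--61, 2014.

\bibitem{FHRV09}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoretical Computer Science}, 410(1):53--61, 2009.

\bibitem{GMM22}
A.~G\"oke, D.~Marx, and M.~Mnich.
Parameterized algorithms for generalizations of directed feedback vertex set.
\emph{Discrete Optimization}, 46, 2022. arXiv:2003.02483.

\bibitem{Marx10}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{Ope26}
OpenAI.
The exponential time hypothesis is false.
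Preprint, October 2026.

\end{thebibliography}

\end{document}
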